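\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Kac--Schwarz Operators and Quantum Curves of Type $B$]
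{Kac--Schwarz Operators and Quantum Spectral Curves of Type $B$ in Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a compact spectral curve with an involution, we prove that the non-perturbative partition function of the equivariant topological recursion is a BKP tau-function. It has a semi-classical pair of Kac--Schwarz operators with $[P,Q]=1$ exactly when the curve is rational, and in that case we construct the pair. We then show that a quantum spectral curve without poles exists if and only if the plane curve is smooth and a Prym theta function has no zeros on it. The second condition is empty in genus zero. This extends the theorem of Ji, Wang and Yang on spin single Hurwitz numbers to curves of any genus, with ramification of any order.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the topological recursion on a curve with an involution leads to a pair of Kac--Schwarz operators of type $B$, and when it leads to a quantum spectral curve.

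\subsection{BKP tau-functions and topological recursion}

Ji, Wang and Yang \cite{jwy} attach to a BKP tau-function $\tau$ a space $U_\tau$ of Laurent series. The operators preserving it are their Kac--Schwarz operators of type $B$. For spin single Hurwitz numbers with completed $(r+1)$-cycles, $r$ even, they find two such operators with $[P,Q]=1$, where $P$ annihilates the wave function and quantizes the curve
\begin{equation}\label{eq-lambert}
x=\log z-z^r,\qquad y=z.
\end{equation}
These numbers are computed by a version of the topological recursion \cite{eo} that is equivariant under $z\mapsto -z$, as conjectured in \cite{gkl} and proved in \cite{as}.

The same picture is proposed in \cite[\S3.3--3.4]{jwy} for other BKP tau-functions that come from the recursion. The examples known to us are hypergeometric \cite{al2,jwy,wyz}, and the recursion for hypergeometric BKP tau-functions with rational weights was recently proved in \cite[Appendix C]{abdks3}. All these works start from a closed formula for $\tau$. We start from the curve.

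A \emph{spectral curve of type $B$} consists of a compact connected Riemann surface $\Sigma$, a holomorphic involution $\sigma\ne\mathrm{id}$ with a marked fixed point $o$, and nonzero meromorphic differentials $dx,dy$ such that
\[
\sigma^*dx=dx,\qquad \sigma^*dy=-dy.
\]
We require that no zero of $dx$ is a fixed point of $\sigma$, or a zero or pole of $dy$. Degenerate ramification, as in \cite{abdks3}, is thus not treated. The genus, the number of fixed points and the orders of the zeros of $dx$ are arbitrary.

The equivariant recursion gives a partition function $\tau(\bm t)$, defined in \S\ref{sec-tau}. In genus zero it is the usual generating series. In positive genus it is completed, in the manner of \cite{em,boe}, by a Prym theta function $\theta$, and it depends on a parameter $w$. We always assume $\theta(w)\neq0$.

\begin{Theorem}\label{thm-bkp}
For every spectral curve of type $B$, the partition function $\tau(\bm t)$ is a tau-function of the BKP hierarchy.
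\end{Theorem}

At $\hbar=0$, for two fixed points, these are the quasi-periodic solutions of \cite{djkm2}. The KP analogue is due to Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{abdks1,abdks2}; in positive genus it had been conjectured in \cite{boe}. The same authors discuss BKP integrability of the equivariant recursion in \cite[Appendix B]{abdks3}, and we claim no priority for the genus zero case of Theorem \ref{thm-bkp}. Our proof also describes the singularities of the elements of $U_\tau$, and this gives the next two theorems.

\subsection{Kac--Schwarz operators}\label{sec-intro-KS}

Let $\lambda$ be a local coordinate at $o$ with $\sigma^*\lambda=-\lambda$. Take the primitive $y$ that is odd at $o$, and put $S=\int y\,dx$ and $\hat y=\hbar\,d/dx$. Our $\tau$ omits the contribution of $y\,dx$, which we restore by setting
\begin{equation}\label{eq-Psi}
\Psi=e^{S/\hbar}\Big(\frac{d\lambda}{\lambda\,dx}\Big)^{1/2}
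\tau\big(2\lambda,\tfrac23\lambda^3,\tfrac25\lambda^5,\dots\big),
\qquad
\cU=e^{S/\hbar}\Big(\frac{d\lambda}{\lambda\,dx}\Big)^{1/2}U_\tau .
\end{equation}
If $\lambda=e^x$ and $y(o)=0$, as for \eqref{eq-lambert}, these are the wave function and the space used in \cite{jwy}. Let $\Psi_0=\Psi,\Psi_1,\dots$ be the basis of $\cU$ given by the elements $\lambda^{-j}+O(\lambda)$ of $U_\tau$.

We call an operator \emph{semi-classical} if it has the form
\[
\sum_{k,j\ge0}\hbar^k a_{kj}(\lambda)\,\big(\hat y-y(\lambda)\big)^j
\]
with Laurent series $a_{kj}$. Its semi-classical limit is $\sum_j a_{0j}(\lambda)(\eta-y(\lambda))^j$, where the variable $\eta$ replaces $\hat y$. A \emph{semi-classical Kac--Schwarz pair} consists of operators $P,Q$ preserving $\cU$ such that $\hbar P$ and $Q$ are semi-classical and
\[
[P,Q]=1,\qquad P\Psi=0,\qquad
Q\Psi_j-c_{j+1}\Psi_{j+1}\in\operatorname{span}\{\Psi_0,\dots,\Psi_j\},
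\]
with $c_{j+1}$ invertible in $\bC[[\hbar]]$. The pair in \cite{jwy} is of this kind. Without the condition on $\hbar$, a pair can be defined formally at any point of the big cell; compare \cite{al1}.

\begin{Theorem}\label{thm-KS}
A semi-classical Kac--Schwarz pair exists if and only if $\Sigma$ has genus zero. In that case let $\sigma(z)=-z$ and $z(o)=0$. There is a series $G=1+\hbar G_1+\cdots$ of differential operators, whose coefficients are rational with poles only at the zeros of $dx$, such that
\[
P=-\cG\,z^2\pd_z\,\cG^{-1},\qquad Q=\cG\,z^{-1}\,\cG^{-1},
\qquad\text{where}\quad \cG=e^{S/\hbar}\big(zx'(z)\big)^{-1/2}G,
\]
is such a pair. The semi-classical limit of $\hbar P$ is an equation of the spectral curve:
\[
-z^2x'(z)\,\big(\eta-y(z)\big)+O\big((\eta-y(z))^2\big).
\]
\end{Theorem}

The operator $G$ is computed from $dx$ and $dy$ by partial fractions; see \S\ref{sec-KS}.

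\subsection{Quantum spectral curves}

Gukov and Su{\l}kowski \cite{gs} conjectured that the wave function is annihilated by a quantization of the equation of the plane curve. The main difficulty is to control the poles of the quantum corrections.

Let $\bS$ be a product of two factors $\bC$ or $\bC^*$, with coordinates $x$ or $e^x$, and $y$ or $e^y$. Suppose that these coordinates are single-valued on the complement $\Sigma^\circ$ of the poles of $dx$ and $dy$. They define a map $\iota:\Sigma^\circ\to\bS$. Let $\Omega\subset\bS$ be a Stein open set over which $\iota$ is proper and generically one-to-one, and let $A\in\cO(\Omega)$ be a reduced equation of $C=\iota(\Sigma^\circ)\cap\Omega$. A \emph{quantum spectral curve on $\Omega$} is an operator
\[
\widehat A=\sum_{k\ge0}\hbar^kA_k(x,\hat y),\qquad A_0=A,\quad A_k\in\cO(\Omega),
\qquad\text{with}\quad \widehat A\,\Psi=0 .
\]
Here $\hat y$ is placed to the right of $x$; see \eqref{eq-op}.

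\begin{Theorem}\label{thm-QC}
A quantum spectral curve on $\Omega$ exists if and only if
\begin{enumerate}
\item[(a)] $C$ is smooth, and
\item[(b)] $\theta(w+u(z))$ has no zero on $\iota^{-1}(\Omega)$, where $u$ is the Abel--Prym map.
\end{enumerate}
If these conditions hold, $\iota$ and $A$ are algebraic, and $\Omega$ is an affine Zariski open set, then the $A_k$ can be chosen to be regular algebraic functions. For $\Omega=\bS$ they are then (Laurent) polynomials.
\end{Theorem}

Condition (b) is empty in genus zero. It can also be met in every positive genus.

\begin{Corollary}\label{cor-QC}
Suppose that $\Sigma/\sigma$ is rational and that $\theta(w)\neq0$ at $w=(\half,\dots,\half)$. Both assumptions hold whenever $\Sigma$ has genus at most one. For this $w$, a quantum spectral curve on $\Omega$ exists if and only if $C$ is smooth.
\end{Corollary}

The closest general results concern the ordinary recursion. Bouchard and Eynard \cite{be2} quantize smooth rational curves whose Newton polygon has no interior point. Algebraic curves of any genus are quantized in \cite{egmo}, under admissibility assumptions and with apparent singularities. Guo and Zhang \cite{gz} conjecture that these singularities disappear at a special value of the theta parameter, and prove it for several families of genus one. In type $B$, Theorem \ref{thm-QC} gives an exact criterion in every genus, with no condition on the Newton polygon.

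Our method is to build the fermionic two-point function from local conditions at the zeros of $dx$, and to identify it with the recursion afterwards. Several of its ingredients have precedents. The local conditions are modelled on the Airy-type integrals of \cite{ks}, and on the view of a quantum curve as a module over a quantized algebra \cite{dhs,koso}. The passage from determinantal formulas to loop equations goes back to \cite{bbe,bem}. Comparing two solutions of the loop equations by powers of $\hbar$, without assuming a genus expansion, is also used in \cite{hs}.

In \S\ref{sec-pre} we fix notation and define $\tau$. We construct the two-point function in \S\ref{sec-kernel} and prove Theorem \ref{thm-bkp} in \S\ref{sec-bkp}. The remaining results, and some examples, are in \S\ref{sec-main}.

\section{Preliminaries of BKP Tau-Functions and Topological Recursion}\label{sec-pre}

This section collects the published results that we use and defines the partition function. Series in $\hbar$ are formal, statements about their poles refer to each coefficient, and spans of series are taken over $\bC((\hbar))$.

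\subsection{BKP tau-functions and Pfaffians}

Let $\bm t=(t_1,t_3,\dots)$ and $[\lambda]=(\lambda,\lambda^3/3,\dots)$. For a formal series $\tau(\bm t)$ with $\tau(0)=1$, put
\[
\tau_n(\lambda_1,\dots,\lambda_n)=
\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\cdot
\tau\big(2[\lambda_1]+\dots+2[\lambda_n]\big).
\]
The $\tau_n$ with $n$ even determine $\tau$. We need two facts. The first follows from the boson-fermion correspondence and Wick's theorem \cite{djkm1,wy}. The second is \cite[Theorem 1.1]{jwy}, whose spectral parameter is $-1/\lambda$.

\begin{enumerate}
\item[(B1)] For every antisymmetric power series $a(\lambda,\lambda')$ there is a unique BKP tau-function with $\tau(0)=1$ and $\tau_2=\frac{\lambda-\lambda'}{\lambda+\lambda'}+a$. It satisfies $\tau_n=\Pf\big(\tau_2(\lambda_i,\lambda_j)\big)$ for even $n$. Up to normalization, the coefficients of $a$ are its BKP-affine coordinates.
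\item[(B2)] The space $U_\tau$ is spanned by the Taylor coefficients of $\tau_2(\lambda,\lambda')$ at $\lambda'=0$.
\end{enumerate}

\subsection{Topological recursion of type $B$}

Let $h$ be the genus of $\Sigma/\sigma$, let $2\kappa$ be the number of fixed points, and put $d=h+\kappa-1$. The invariant form $dx$ has odd order at each fixed point, so it has a pole there.

Present $\Sigma$ as two copies of $\Sigma/\sigma$ glued along $\kappa$ slits. Choose lifts $\ell_0,\dots,\ell_{\kappa-1}$ of the slits, with $o\in\ell_0$. They join the fixed points in pairs. As in \cite[Ch.~V]{fay}, there is a symplectic basis of $H_1(\Sigma,\bZ)$ consisting of $\fa_j,\fb_j$ for $1\le j\le d$ and $\sigma\fa_j,\sigma\fb_j$ for $1\le j\le h$. Here $\sigma$ acts by $-1$ on $\fa_j,\fb_j$ for $j>h$, we have $\fa_{h+m}=\ell_m-\sigma\ell_m$ for $m\geq1$, and $\ell_0-\sigma\ell_0$ is an integral combination of the $\fa_{h+m}$.

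Let $B$ be the Bergman kernel with zero periods along all $\fa_j$ and $\sigma\fa_j$, and put
\[
B^\sigma(z,z')=B(z,z')-B(z,\sigma z'),\qquad
du_j=\frac1{2\pi i}\oint_{\fb_j}B^\sigma,\qquad
\Pi_{jk}=\oint_{\fb_k}du_j ,
\]
with $u(o)=0$. The $du_j$ are a basis of the anti-invariant holomorphic differentials. The matrix $\Pi$ is symmetric with positive imaginary part, and $\theta(w)=\sum_{l\in\bZ^d}e^{\pi i\,l\cdot\Pi l+2\pi i\,l\cdot w}$. Checking on the basis, we see that every cycle $\gamma$ has an \emph{index} $\bm n\in\bZ^d$ with
\begin{equation}\label{eq-periods}
\oint_\gamma B^\sigma=2\pi i\,\bm n\cdot du,\qquad \oint_\gamma du\in\Pi\bm n+\bZ^d .
\end{equation}
Moreover $\int_{\ell_m}du\in\bZ^d$, because $\oint_{\fa_j}du_k=2\delta_{jk}$ for $j>h$.

Let $R$ be the set of zeros of $dx$, and let $R_+\subset R$ contain one point of each $\sigma$-orbit. By a \emph{system} we mean a sequence of symmetric differentials
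\[
\omega_n=\delta_{n,1}\,\hbar^{-1}y\,dx+\delta_{n,2}\,B^\sigma+\omega_n^\circ,\qquad n\geq 1,
\]
where $\omega^\circ_n$ is a power series in $\hbar$ that is meromorphic on $\Sigma^n$, is anti-invariant in each variable, and has poles only at $z_i\in R$. Its disconnected correlator $W(z_1,\dots,z_n)$ is the sum, over all set partitions of the variables, of the products of the $\omega$'s of the blocks.

Suppose that $dx$ vanishes to order $m-1$ at $a\in R_+$. For $x$ close to $x(a)$, let $\ff(x)$ be the set of the $m$ points near $a$ lying over $x$. The \emph{loop equations} require that
\begin{equation}\label{eq-loop}
\frac1{dx^{r}}\sum_{J\subset\ff(x),\ |J|=r}W(J,I)\quad\text{is holomorphic at }x(a)
\end{equation}
for all $a\in R_+$, all $1\le r\le m$ and all generic tuples of points $I$. Let $\cE(J,I)$ be the part of $W(J,I)$ in which every block meets $J$. Since $W(J,I)=\sum_{I'\subset I}\cE(J,I')W(I\setminus I')$, we may equally write \eqref{eq-loop} with $\cE$ in place of $W$.

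Apply the topological recursion to small discs around $R_+$, with $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B^\sigma$. At multiple zeros of $dx$ we use the recursion of \cite{be1}. By \cite{beo} for simple zeros and \cite{bbccn} in general, the result is the unique family of symmetric differentials $\omega_{g,n}$ such that $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$ is a system satisfying \eqref{eq-loop} and
\begin{equation}\label{eq-proj}
\omega_{g,n}(z_1,I)=\sum_{a\in R_+}\Res_{z=a}\Big(\int_a^zB^\sigma(z_1,\cdot)\Big)\,\omega_{g,n}(z,I),
\qquad 2g-2+n>0 .
\end{equation}
The differentials of \cite{gkl} are $2^{1-g-n}\omega_{g,n}$. By \eqref{eq-proj}, the stable $\omega_{g,n}$ have no residues, their periods depend only on the index of the cycle, and their integrals over the arcs $\ell_m$ vanish.

\begin{Lemma}\label{lem-compare}
If two systems satisfy the loop equations and their $\omega_n^\circ$ agree modulo $\hbar^k$ for all $n$, then their differences at order $\hbar^k$ are holomorphic.
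\end{Lemma}

\begin{proof}
Let $\alpha_n$ be these differences, and let $\ff(x)=\{z_1,\dots,z_m\}$. A term of $\cE(J,I)$ has at most $r$ factors, and only $y\,dx$ carries a negative power of $\hbar$. So the difference of the two equations \eqref{eq-loop} starts at order $\hbar^{k+1-r}$, with one factor $\alpha$ and $r-1$ factors $y\,dx$. Taking all $r$ together, we find that the polynomial
\[
\sum_{i=1}^m\frac{\alpha_{|I|+1}(z_i,I)}{dx}\prod_{j\ne i}\big(\eta-y(z_j)\big)
\]
in $\eta$ has coefficients holomorphic in $x$. Put $\eta=y(z_1)$. Since $dy(a)\neq0$, the product $\prod_{j\neq1}(y(z_1)-y(z_j))$ vanishes at $a$ to order exactly $m-1$, as does $dx$. Hence $\alpha_{|I|+1}$ has no pole at $z_1=a$. By symmetry and anti-invariance it has no poles at all.
\end{proof}

\subsection{The partition function}\label{sec-tau}

Write $\gamma_l=\sum_jl_j\fb_j$. For a $1$-chain $\delta$ avoiding $R$, put
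\begin{align*}
E(\delta)&=\sum_{\substack{n\geq1,\ 2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\int_\delta\cdots\int_\delta\omega_{g,n},\\
\Theta(\delta)&=\sum_{l\in\bZ^d}\exp\Big(\pi i\,l\cdot\Pi l+2\pi i\,l\cdot\Big(w+\int_\delta du\Big)+E(\gamma_l+\delta)\Big).
\end{align*}
At each order in $\hbar$ this is a Gaussian sum with polynomial weights, so it converges. In genus zero $d=0$, $\theta=1$ and $\Theta=e^E$. Let
\[
B_\lambda=\Big(\frac1{(\lambda-\lambda')^2}+\frac1{(\lambda+\lambda')^2}\Big)d\lambda\,d\lambda'.
\]
For points $z_i$ near $o$, with $\lambda_i=\lambda(z_i)$ and $\delta=\sum_i[o,z_i]$, define
\begin{equation}\label{eq-tau}
\tau\Big(2\sum_i[\lambda_i]\Big)=
\exp\Big(\frac12\int_\delta\int_\delta(B^\sigma-B_\lambda)\Big)\,\frac{\Theta(\delta)}{\Theta(0)} .
\end{equation}
The right-hand side is a series in the odd power sums of the $\lambda_i$, so this defines the \emph{partition function} $\tau(\bm t)$.

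We say that a system \emph{represents} a series in $\bm t$ if that series is given by \eqref{eq-tau} with $\Theta(\delta)/\Theta(0)$ replaced by $\exp\sum_n\frac1{n!}\int_\delta\cdots\int_\delta\omega^\circ_n$. The series and the system determine each other.

\begin{Lemma}\label{lem-np}
The partition function is represented by a system satisfying the loop equations.
\end{Lemma}

\begin{proof}
For $l\in\bZ^d$, put $\omega^{(l)}_n=\sum_{m\geq0}\frac1{m!}\oint_{\gamma_l}\cdots\oint_{\gamma_l}\omega_{n+m}$, where $m$ variables are integrated. This system satisfies \eqref{eq-loop}, as one sees by integrating the variables of $I$ in $\cE(J,I)$ over $\gamma_l$. Average its disconnected correlators over $l$, with weight the $l$-th term of $\Theta(0)$ divided by $\Theta(0)$. The average satisfies \eqref{eq-loop}, which is linear in $W$. The terms $y\,dx$ and $B^\sigma$ do not depend on $l$, so the connected parts of the average form a system. Expanding $E(\gamma_l+\delta)$ in $\delta$ shows that it represents $\tau$.
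\end{proof}

\section{The Fermionic Two-Point Function of a Spectral Curve}\label{sec-kernel}

Here we construct a kernel $K(z,z')$ from $dx$, $dy$ and $w$, without using the stable $\omega_{g,n}$. Multivalued objects live on the universal cover based at $o$, and $\sigma$ is lifted so as to fix the base point.

\subsection{The line bundle}

Near $(o,o)$ put
\[
\epsilon(z,z')=\frac{\lambda-\lambda'}{\lambda+\lambda'}\exp\int_o^z\!\!\int_o^{z'}(B^\sigma-B_\lambda),
\qquad
\nu(z)=2\,d_z\epsilon(z,z')\big|_{z'=z}.
\]
We have $d_z\log\epsilon=\int_{\sigma z'}^{z'}B(z,\cdot)$. Thus $\epsilon$ is the quotient of the prime forms at $(z,z')$ and $(z,\sigma z')$, up to a nowhere vanishing factor. It extends meromorphically, with simple zeros over the diagonal, simple poles over the antidiagonal $z'=\sigma z$, and no other zeros or poles. It satisfies
\[
\epsilon(z',z)=-\epsilon(z,z'),\qquad \epsilon(z,\sigma z')=\epsilon(z,z')^{-1},\qquad \epsilon(z,o)=1 .
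\]
The form $\nu$ is $\sigma$-invariant. It has simple poles over the fixed points and no other zeros or poles.

Moving $z$ along a cycle of index $\bm n$ multiplies $\epsilon$ by $e^{2\pi i\,\bm n\cdot u(z')}$, and hence $\nu$ by $e^{2\pi i(2\bm n\cdot u(z)+\bm n\cdot\Pi\bm n)}$. Fix a lift of $\ell_m$, with endpoints $p_m,p_m'$. The form $d_z\log\epsilon$ is anti-invariant, and its period along $\ell_m-\sigma\ell_m$ lies in $2\pi i\bZ$. Therefore $\epsilon(p_m',z')=e_m\epsilon(p_m,z')$ with a constant sign $e_m$.

For $\delta=\sum_{i=1}^n[o,z_i]$ define
\[
F_n(z_1,\dots,z_n)=\prod_{i<j}\epsilon(z_i,z_j)\cdot\frac{\Theta(\delta)}{\Theta(0)} .
\]
By \eqref{eq-tau}, near $o$ we have
\begin{equation}\label{eq-tauF}
\tau_n\prod_i\Big(\frac{d\lambda_i}{\lambda_i}\Big)^{1/2}=F_n\prod_i\nu(z_i)^{1/2},
\qquad
\Psi=e^{S/\hbar}\Big(\frac\nu{dx}\Big)^{1/2}F_1 .
\end{equation}
The leading terms of $F_1$ and $F_2$ are
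\[
s(z)=\frac{\theta(w+u(z))}{\theta(w)},\qquad
K_0(z,z')=\epsilon(z,z')\frac{\theta(w+u(z)+u(z'))}{\theta(w)} .
\]
As $z'\to z$ away from the fixed points, in any local coordinate,
\begin{equation}\label{eq-K0}
\half K_0(z,\sigma z')\sqrt{\nu(z)\nu(z')}=\frac{\sqrt{dz\,dz'}}{z-z'}+\nabla\log\theta(w)\cdot du(z)+O(z-z').
\end{equation}

Let $L$ be the line bundle whose sections are the functions with the same multipliers as $s$. Shifting $l$ in the definition of $\Theta$ and using \eqref{eq-periods} gives, for a cycle $\gamma$ of index $\bm n$,
\[
\Theta(\delta+\gamma)=e^{-\pi i\,\bm n\cdot\Pi\bm n-2\pi i\,\bm n\cdot(w+\int_\delta du)}\,\Theta(\delta),
\qquad \Theta(\delta+\ell_m)=\Theta(\delta).
\]
So $F_n$ is a section of $L$ in each variable. For even $n$ it also satisfies, in each variable,
\begin{equation}\label{eq-pair}
f(p_m')=e_mf(p_m),\qquad m=0,\dots,\kappa-1 .
\end{equation}
These conditions define a line bundle $L'$ on the nodal curve $\Sigma'$ obtained by identifying the endpoints of each $\ell_m$.

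For sections $f,g$ of $L$, the multipliers cancel in the $1$-form
\[
\langle f,g\rangle=f(z)\,g(\sigma z)\,\nu(z).
\]
This pairing identifies $L\otimes\sigma^*L$ with the bundle of forms having simple poles at the $2\kappa$ fixed points. By Riemann--Roch, $\chi(L)=\kappa$ and $\chi(L')=0$.

\begin{Lemma}\label{lem-acyclic}
We have $H^0(\Sigma',L')=H^1(\Sigma',L')=0$.
\end{Lemma}

\begin{proof}
Let $V$ be the sum of the fibres of $L$ at the fixed points. The sum of the residues of $\langle f,g\rangle$ at these points is a bilinear form $(f,g)$ on $V$. Let $V'\subset V$ be the $\kappa$-dimensional subspace \eqref{eq-pair}, and let $V_0\subset V'$ be spanned by the values of the sections $K_0(\cdot,z')$, for generic $z'$.

For $f\in H^0(\Sigma,L)$, the residue theorem and \eqref{eq-K0} give
\begin{equation}\label{eq-repr}
2f(z')+\big(f,K_0(\cdot,z')\big)=0 .
\end{equation}
Thus $H^0(\Sigma,L)$, of dimension at least $\kappa$, embeds in $V_0^*$. Hence $V_0=V'$.

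Now take $f=K_0(\cdot,z'')$. The residues of $\langle f,K_0(\cdot,z')\rangle$ at $z'$ and $\sigma z''$ are $2K_0(z',z'')$ and $2K_0(z'',z')$. They cancel, so $V_0$ is isotropic. By \eqref{eq-repr}, every holomorphic section of $L'$ vanishes. Finally $H^1=0$ because $\chi(L')=0$.
\end{proof}

\subsection{The local model at a ramification point}

To a section $f$ of $L$ we associate the WKB series $e^{S/\hbar}(\nu/dx)^{1/2}f$. Then $\hat y$ acts on $f$ by
\[
Y=y+\hbar\Big(\frac\nu{dx}\Big)^{-1/2}\frac d{dx}\Big(\frac\nu{dx}\Big)^{1/2},\qquad [Y,x]=\hbar .
\]
Since $f\sqrt\nu$ has constant multipliers, $Y$ is an operator on $L$, defined wherever a branch of $y$ is chosen.

Let $a\in R_+$. We use $y$ as a coordinate near $a$ and write $x=\phi(y)$. Identify a section $f$ near $a$ with the function $f\cdot(\nu/dy)^{1/2}$, and a section $g$ near $\sigma a$ with the function $\sigma^*g\cdot(\nu/dy)^{1/2}$. Both are functions of $y$. In these terms
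\[
\langle f,g\rangle=fg\,dy,\qquad K_0=\frac2{y-y'}+\text{holomorphic}\quad\text{near }(a,\sigma a).
\]
Define
\[
(G_af)(y)=\exp\Big(\frac{\hbar\,\pd_\xi^2}{2\phi'(y)}\Big)
\Big[f(y+\xi)\exp\Big(-\frac1\hbar\sum_{j\ge3}\phi^{(j-1)}(y)\frac{\xi^j}{j!}\Big)\Big]\Big|_{\xi=0}.
\]
This is a series $1+O(\hbar)$ of differential operators with poles only at $a$. If $\Phi'=\phi$, then up to a constant factor $e^{S/\hbar}(\phi')^{-1/2}G_af$ is the stationary phase expansion of
\[
\int f(\eta)\,e^{(x\eta-\Phi(\eta))/\hbar}\,d\eta
\]
at $\eta=y$. Differentiating under the integral and integrating by parts, we get
\begin{equation}\label{eq-Ga}
G_a^{-1}YG_a=y,\qquad G_a^{-1}xG_a=\phi(y)-\hbar\pd_y .
\end{equation}
Put $G_{\sigma a}=(G_a^\dagger)^{-1}$, where $\dagger$ is the formal adjoint with respect to $dy$. Choose the branches near $\sigma a$ so that $x(\sigma z)=x(z)$ and $y(\sigma z)=-y(z)$. Then $x$ acts there as $\phi(y)$, and $\hat y$ acts as $-Y^\dagger$. By \eqref{eq-Ga}, conjugation by $G_{\sigma a}$ turns them into
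\begin{equation}\label{eq-Gsa}
\phi(y)+\hbar\pd_y\qquad\text{and}\qquad -y .
\end{equation}

Set $G_p=1$ for $p\notin R$. A series of meromorphic sections of $L^{\boxtimes n}$ is \emph{microregular} at $(p_1,\dots,p_n)$ if applying $G_{p_1}^{-1}\otimes\dots\otimes G_{p_n}^{-1}$ makes it holomorphic there. This is an open condition. The leading coefficient of a microregular series is holomorphic.

\begin{Lemma}\label{lem-local}
Let $a\in R_+$.
\begin{enumerate}
\item[(i)] The operators $x$ and $Y$ preserve microregularity at $a$ and at $\sigma a$.
\item[(ii)] If $T(z,z')$ is microregular at $(a,\sigma a)$, then $\sum_{z\in\ff(x)}T(z,\sigma z)\,\nu(z)/dx$ is holomorphic at $x(a)$.
\item[(iii)] The series $(G_a\otimes G_{\sigma a}-1)K_0$ has no pole along the antidiagonal, and $(x(z)-x(z'))(G_a\otimes G_{\sigma a})K_0$ is microregular at $(a,\sigma a)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
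Part (i) follows from \eqref{eq-Ga} and \eqref{eq-Gsa}.

For (ii), write $T=(G_a\otimes G_{\sigma a})g$ with $g(y,y')$ holomorphic. Integration by parts shows that $T(z,\sigma z)\nu(z)$ differs from $g(y,y)\,dy$ by an exact form, so it has no residue at $a$. By (i), the same holds after multiplication by $(x-x(a))^j$ for any $j\geq0$. These residues are the polar coefficients of the sum in (ii).

For any differential operator $D$, the function $(D_y-D^\dagger_{y'})(y-y')^{-1}$ has no pole along $y=y'$. Indeed this holds for functions and for $\pd_y$, and it passes to products. Taking $D=G_a$ and applying $G_{\sigma a}$ in $y'$ gives the first claim of (iii). For the second, conjugation by $G_a\otimes G_{\sigma a}$ turns $x(z)-x(z')$ into $\phi(y)-\phi(y')-\hbar(\pd_y+\pd_{y'})$, which sends $(y-y')^{-1}$ to a holomorphic function.
\end{proof}

\subsection{Construction of the kernel}

\begin{Proposition}\label{prop-K}
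There is a unique power series $K=K_0+N$ in $\hbar$ such that
\begin{enumerate}
\item[(a)] $N$ is a meromorphic section of $L'\boxtimes L'$, with poles only at $z\in R$ or $z'\in R$;
\item[(b)] $K-(G_p\otimes G_q)K_0$ is microregular at $(p,q)$, for all $p$ and $q$.
\end{enumerate}
It is antisymmetric, it is microregular off the antidiagonal, and $N=O(\hbar)$.
\end{Proposition}

\begin{proof}
Let $\cM_k$ be the sheaf on $\Sigma'\times\Sigma'$ of microregular sections of $L'\boxtimes L'$ modulo $\hbar^k$. It is an iterated extension of copies of $L'\boxtimes L'$. By Lemma \ref{lem-acyclic} and the K\"unneth formula, $H^0(\cM_k)=H^1(\cM_k)=0$.

Near $(p,q)$ put $N_{pq}=(G_p\otimes G_q-1)K_0$. By Lemma \ref{lem-local}(iii) and the antisymmetry of $K_0$, it satisfies (a). We claim that $N_{pq}-N_{p'q'}$ is microregular at each nearby point $(p',q')\neq(p,q)$. If $p',q'\notin R$, then $N_{p'q'}=0$ and $N_{pq}$ is holomorphic at $(p',q')$. Otherwise exactly one of $p',q'$ lies in $R$, so $(p',q')$ is off the antidiagonal. Then both $(G_p\otimes G_q)K_0$ and $(G_{p'}\otimes G_{q'})K_0$ are microregular there.

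The differences of the $N_{pq}$ thus form a \v Cech cocycle with values in $\cM_k$. By the vanishing above, there is exactly one solution $N$ modulo $\hbar^k$ for each $k$. These solutions are compatible, and the one for $k=1$ is zero. Antisymmetry follows from uniqueness, and microregularity off the antidiagonal follows from (b).
\end{proof}

\section{BKP Integrability of the Topological Recursion}\label{sec-bkp}

We now show that $K=F_2$. Replace $F_2$ by $K$ in \eqref{eq-tauF}. The resulting function of $\lambda,\lambda'$ differs from $\frac{\lambda-\lambda'}{\lambda+\lambda'}$ by an antisymmetric power series. By (B1) it defines a BKP tau-function $\tau^K$, which satisfies \eqref{eq-tauF} for even $n$ with $F_n$ replaced by
\[
F_n^K=\Pf\big(K(z_i,z_j)\big).
\]

\subsection{Loop equations for the kernel}

Put
\[
\omega_1^K(z)=\frac{y\,dx}\hbar+\lim_{z'\to z}\Big(\half K(z,\sigma z')\sqrt{\nu(z)\nu(z')}-\frac{\sqrt{dz\,dz'}}{z-z'}\Big).
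\]
The limit does not depend on the local coordinate. Define
\begin{equation}\label{eq-WK}
W^K(z_1,\dots,z_n)=\prod_i\frac{\nu(z_i)}2\cdot
\Pf\big(K(p,q)\big)_{p,q\in(z_1,\sigma z_1,\dots,z_n,\sigma z_n)},
\end{equation}
where the singular entry $K(z_i,\sigma z_i)$ is replaced by $2\omega^K_1(z_i)/\nu(z_i)$. This is a global, disconnected form of the $n$-point formula of \cite{wy}.

\begin{Lemma}\label{lem-system}
The $W^K$ are the disconnected correlators of a system representing $\tau^K$.
\end{Lemma}

\begin{proof}
We may drop $y\,dx/\hbar$, since adding a form to $\omega_1$ changes disconnected correlators and \eqref{eq-WK} in the same way. In the Pfaffian identity of (B1), take the arguments $\lambda_1,-\lambda_1',\dots,\lambda_n,-\lambda_n'$ and multiply by $\prod_i\frac{\lambda_i-\lambda_i'}{\lambda_i+\lambda_i'}$. The left-hand side becomes
\[
\exp\Big(\sum_{i<j}\int_{\lambda_i'}^{\lambda_i}\!\int_{\lambda_j'}^{\lambda_j}B_\lambda\Big)\,
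\tau^K\Big(2\sum_i\big([\lambda_i]-[\lambda_i']\big)\Big).
\]
Apply $d_{\lambda_1}\cdots d_{\lambda_n}$ and set $\lambda_i'=\lambda_i$. On the left we obtain the disconnected correlators of the formal differentials that represent $\tau^K$. On the right we obtain \eqref{eq-WK}.

It remains to check the global properties of the differentials $\omega^\circ_n$ determined by \eqref{eq-WK}. They are single-valued, because each variable enters through the pairing $\langle\cdot,\cdot\rangle$. Their expansions at $(o,\dots,o)$ are anti-invariant power series. So they are anti-invariant everywhere, and they have no poles along the diagonals and antidiagonals, which are irreducible and pass through this point. At a fixed point of $\sigma$, \eqref{eq-K0} and \eqref{eq-WK} allow at most a simple pole, coming from $\nu$. An anti-invariant form has even order there, so there is no pole. Only the poles at $R$ remain.
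\end{proof}

\begin{Lemma}\label{lem-loop}
This system satisfies the loop equations.
\end{Lemma}

\begin{proof}
Fix $a\in R_+$. For $z$ near $a$ and $z'$ near $\sigma a$, put
\[
\widetilde K(z,z')=\hbar^{-1}Y_z\big[(x(z)-x(z'))K(z,z')\big].
\]
By Lemma \ref{lem-local}(i) and (iii), this is microregular at $(a,\sigma a)$. For distinct $z_1,z_2\in\ff(x)$ we have
\begin{equation}\label{eq-Ktilde}
\widetilde K(z_1,\sigma z_2)=K(z_1,\sigma z_2),\qquad
\widetilde K(z_1,\sigma z_1)=2\omega_1^K(z_1)/\nu(z_1).
\end{equation}
The first identity follows from $[Y,x]=\hbar$. The second is the definition of $\omega_1^K$ in the coordinate $x$.

Fix $r$ and a generic tuple $I$. Consider the Pfaffian in $W^K(z_1,\dots,z_r,I)$, with all $z_i$ near $a$. Replace each $\sigma z_i$ by an independent variable $z_i'$, and replace all the entries $K(z_i,z_j')$, including those with $i=j$, by $\widetilde K(z_i,z_j')$. Keep the matrix antisymmetric, and call its Pfaffian $T$. Each term of $T$ is a product of microregular series in disjoint sets of variables. Hence $T$ is microregular at $(a,\sigma a,\dots,a,\sigma a)$.

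The function
\[
\sum_{z_1\in\ff(x_1)}\cdots\sum_{z_r\in\ff(x_r)}
T(z_1,\sigma z_1,\dots,z_r,\sigma z_r)\prod_{i=1}^r\frac{\nu(z_i)}{2\,dx_i}
\]
can have poles only along $x_i=x(a)$, and by Lemma \ref{lem-local}(ii) it has none. Set $x_1=\dots=x_r=x$. The terms with $z_i=z_j$ for some $i\neq j$ vanish, because the matrix has two equal rows. By \eqref{eq-Ktilde}, the remaining terms give $r!$ times the expression in \eqref{eq-loop}, up to a factor depending only on $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-bkp}}

We prove that $\tau=\tau^K$. Suppose that they agree modulo $\hbar^k$ for some $k\geq0$. By Lemmas \ref{lem-compare}, \ref{lem-np}, \ref{lem-system} and \ref{lem-loop}, their systems differ at order $\hbar^k$ by holomorphic anti-invariant differentials. These are linear combinations of products of the $du_j$.

For even $n$, let $D_n$ be the coefficient of $\hbar^k$ in $F_n^K/F_n-1$. It is a meromorphic function on $\Sigma^n$. Near $(o,\dots,o)$ we have $F_n^K/F_n=\tau^K_n/\tau_n$, so the expansion of $D_n$ there is a formal power series in
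\[
\bm u=u(z_1)+\dots+u(z_n).
\]
This series does not depend on $n$ and has no constant term.

Let $n>d$ and $a\in R$. We claim that $D_n$ has no pole along $z_1=a$. For generic $z_2,\dots,z_{d+1}$, the vectors $du(z_i)$ span $\bC^d$. Cramer's rule therefore gives a meromorphic vector field $v$ on $\Sigma^n$ with $v(\bm u)=0$ that is holomorphic and transverse to $\{z_1=a\}$ at a generic point of that divisor. The expansion at $(o,\dots,o)$ shows that $v(D_n)=0$. A transverse vector field raises the order of a pole, so the claim follows.

Let $\Delta_n$ be the coefficient of $\hbar^k$ in $(F_n^K-F_n)/\prod_{i<j}\epsilon(z_i,z_j)$. Then
\[
\Delta_n=D_n\cdot\theta(w+\bm u)/\theta(w).
\]
The Pfaffian $F^K_n$ vanishes on the diagonals and has at most simple poles on the antidiagonals. So $\Delta_n$ can have poles only at $z_i\in R$, and by the claim it is holomorphic for $n>d$. Setting the last two variables equal to $o$ turns $\Delta_n$ into $\Delta_{n-2}$. Thus $\Delta_n$ is holomorphic for every even $n$.

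We finish by induction on $n$, starting from $\Delta_0=0$. The restriction of $\Delta_n$ to $z_1=\sigma z_j$ is $\Delta_{n-2}$ in the other variables. If $\Delta_{n-2}=0$, then $\Delta_n\prod_{i<j}\epsilon(z_i,z_j)$ has no poles in $z_1$. It satisfies \eqref{eq-pair}, because $F_n$ and $F^K_n$ do. By Lemma \ref{lem-acyclic} it vanishes.

Hence $\tau\equiv\tau^K$ modulo $\hbar^{k+1}$. This proves $\tau=\tau^K$, and in particular $F_2=K$. \qed

\medskip
Let $f_j(z)$ be the coefficient of $(\lambda')^j$ in $K(z,z')$ at $z'=o$. Then (B2), \eqref{eq-tauF} and Proposition \ref{prop-K} give the following.

\begin{Corollary}\label{cor-U}
The series $e^{S/\hbar}(\nu/dx)^{1/2}f_j$, $j\geq0$, form a basis of $\cU$, and $f_0=F_1$. Each $f_j$ is a section of $L$ that is microregular on $\Sigma\setminus\{o\}$. It has a pole of order $j$ at $o$, with invertible leading coefficient.
\end{Corollary}

\section{Kac--Schwarz Operators and Quantum Spectral Curves}\label{sec-main}

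The remaining results all follow from Corollary \ref{cor-U}. We pass freely between a section $f$ and its WKB series $e^{S/\hbar}(\nu/dx)^{1/2}f$.

\subsection{Proof of Theorem \ref{thm-KS}}\label{sec-KS}

On sections, the semi-classical operators become the algebra $\cR$ of series $\sum_{k\ge0}\hbar^kT_k$, where $T_k$ is a differential operator of order at most $k$.

Suppose first that a semi-classical pair exists, and write $Q=q(\lambda)+O(\hbar)$. Since $c_1$ is invertible, $q$ has a simple pole at $o$. By triangularity, $Q^nf_0$ is a $\bC[[\hbar]]$-linear combination of $f_0,\dots,f_n$. Setting $\hbar=0$, we find that for every $n$ the product $q^ns$ is a section of $L$ holomorphic outside $o$. Hence $q$ is a meromorphic function on $\Sigma$ with a single simple pole, and $\Sigma$ is rational.

Now let $\Sigma=\bP^1$, with $\sigma(z)=-z$ and $z(o)=0$. Then $L$ is trivial, $\nu=dz/z$ and $R\subset\bC^*$. Let $\fg$ be the Lie algebra of series $\sum_{k\ge1}\hbar^kH_k$, where $H_k$ is a differential operator of order at most $k+1$ with meromorphic coefficients. Conjugation by the group $\exp\fg$ preserves $\cR$.

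\begin{Lemma}\label{lem-G}
There is $G\in\exp\fg$ such that $G_a^{-1}G$ has holomorphic coefficients at each $a\in R$. At each order in $\hbar$, the operators $G^{\pm1}$ are polynomials in $z\pd_z$ whose coefficients are rational with poles only in $R$.
\end{Lemma}

\begin{proof}
We first check that $G_a\in\exp\fg$ for $a\in R_+$. Near $a$, the commutator with $y$ maps the operators of order at most $k+1$ onto those of order at most $k$. As $Y\in\cR$, successive conjugations give $G'\in\exp\fg$ with $G'^{-1}YG'=y$. By \eqref{eq-Ga}, $G'^{-1}G_a$ commutes with $y$, so it is a function $1+O(\hbar)$. Thus $G_a\in\exp\fg$, and by taking adjoints $G_{\sigma a}\in\exp\fg$.

Start with $G=1$. Suppose that $\log(G_a^{-1}G)$ is holomorphic at $a$ modulo $\hbar^k$ for all $a\in R$, and write its coefficient of $\hbar^k$ as $\sum_{i\le k+1}h_{a,i}\,(z\pd_z)^i$. Let $h_i$ be the sum over $a$ of the principal parts of the $h_{a,i}$. Replace $G$ by $G\exp\big(-\hbar^k\sum_ih_i\,(z\pd_z)^i\big)$. By the Baker--Campbell--Hausdorff formula, the hypothesis now holds for $k+1$. The process converges $\hbar$-adically.
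\end{proof}

The operator $G^{-1}$ turns microregular series into holomorphic ones, also at $\infty$, and it preserves the order of a pole at $0$. By Corollary \ref{cor-U}, $G^{-1}f_j$ is a polynomial in $z^{-1}$ of degree $j$ over $\bC[[\hbar]]$, with invertible leading coefficient. So the series $\cG z^{-j}$ form a basis of $\cU$, related to the $\Psi_j$ by a triangular matrix invertible over $\bC[[\hbar]]$. The operators of the theorem satisfy
\[
[P,Q]=1,\qquad P(\cG z^{-j})=j\,\cG z^{-j+1},\qquad Q(\cG z^{-j})=\cG z^{-j-1}.
\]
In particular $P\Psi=0$. Finally, $Gz^{-1}G^{-1}$ and $G(-\hbar z^2\pd_z)G^{-1}=-\hbar z^2\pd_z+O(\hbar^2)$ lie in $\cR$. Since $\hbar\pd_z$ has the semi-classical limit $x'(z)(\eta-y(z))$, the limit of $\hbar P$ is as stated. \qed

\subsection{Proof of Theorem \ref{thm-QC}}

For a holomorphic function $H(x,y)$, the operator $H(x,\hat y)$ sends $\psi\,e^{S/\hbar}$ to $e^{S/\hbar}$ times
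\begin{equation}\label{eq-op}
\sum_{j\ge0}\frac{\pd_y^jH(x,y(x))}{j!}\,(\hbar\pd_\xi)^j
\Big[\psi(x+\xi)\,e^{(S(x+\xi)-S(x)-\xi y(x))/\hbar}\Big]\Big|_{\xi=0}.
\end{equation}
The $j$-th term is $O(\hbar^{\lceil j/2\rceil})$. For polynomials in $y$ or $e^{\pm y}$, this is the usual action of a differential or difference operator.

The induced operator on sections of $L$ is $\iota^*H+O(\hbar)$, and it preserves microregularity. Outside $R$ this is clear. At $a\in R$ it follows from Lemma \ref{lem-local}(i) if $H$ is a polynomial. In general, each coefficient of $G_a^{-1}H(x,Y)G_a$ is a finite sum of derivatives of $H$ along the curve, multiplied by fixed meromorphic operators. This coefficient is holomorphic if $H$ vanishes to a high enough order at $\iota(a)$, and Taylor's formula gives the general case.

\emph{Sufficiency.} Assume (a) and (b). Then $\iota$ identifies $\iota^{-1}(\Omega)$ with $C$. Suppose that $A_0,\dots,A_{k-1}$ have been found, with
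\[
\sum_{j<k}\hbar^jA_j(x,Y)f_0=\hbar^k\big(g+O(\hbar)\big).
\]
For $k=1$ this holds because $\iota^*A=0$. The left-hand side is microregular, so $g$ is a holomorphic section of $L$ over $\iota^{-1}(\Omega)$. By (b), $-g/s$ is a holomorphic function on $C$. Since $\Omega$ is Stein, it extends to some $A_k\in\cO(\Omega)$, and this choice cancels the term of order $\hbar^k$. In the algebraic case $g/s$ is meromorphic on $\Sigma$. It is then a regular function on the closed subvariety $C$ of the affine variety $\Omega$, and it has a regular extension.

\emph{Necessity.} Let $\psi=s\,(\nu/dx)^{1/2}$. By \eqref{eq-op}, the term of order $\hbar$ in $\widehat A\Psi=0$ reads
\[
A_y\frac{d\psi}{dx}+\Big(\frac12A_{yy}\frac{dy}{dx}+A_1\Big)\psi=0 .
\]
Along the curve put $\rho=\psi^2A_y=s^2A_y\,\nu/dx=-s^2A_x\,\nu/dy$. The equation becomes
\[
d\log\rho=H\,\frac{dx}{A_y},\qquad H=A_{xy}-2A_1\in\cO(\Omega).
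\]
Fix $p\in C$. The sum of $H/A_y$ over the points of $C$ near $p$ with a given value of $x$ equals $\frac1{2\pi i}\oint H\,dy/A$, which is holomorphic in $x$. Taking residues, we obtain
\[
\sum_{b\in\iota^{-1}(p)}\ord_b\rho=0 .
\]
At each such $b$, the form $\nu$ and at least one of $dx,dy$ are holomorphic and nonzero. Hence $\ord_b\rho\ge0$, and the inequality is strict if $s(b)=0$ or $dA(p)=0$. Neither can happen, which proves (a) and (b). \qed

\subsection{Proof of Corollary \ref{cor-QC}}

Here $h=0$, the genus of $\Sigma$ is $d=\kappa-1$, and $\deg L=2d$. Let $p$ be an endpoint of $\ell_m$ with $m\geq1$, and let $\beta$ be a generic path from $o$ to $p$. The cycle $\beta-\sigma\beta$ meets $\fa_j$ in pairs of $\sigma$-conjugate points and, if $j=m$, once more at $p$. Its index therefore satisfies $n_j\equiv\delta_{jm}\pmod2$. Since the $\fa$-periods of $du$ are even, $u(p)\in\half\Pi\bm n+\bZ^d$. For $w=(\half,\dots,\half)$ we get
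\[
\theta(w+u(p))=\sum_{l\in\bZ^d}(-1)^{l_1+\dots+l_d}\,e^{\pi i\,l\cdot\Pi(l+\bm n)}=0,
\]
because $l\mapsto-l-\bm n$ changes the sign of each term. This accounts for all $2d$ zeros of $s$. They are fixed points of $\sigma$, hence poles of $dx$, so condition (b) holds.

In genus at most one the quotient $\Sigma/\sigma$ is rational, since $\sigma$ has a fixed point. In genus one the only zero of $\theta$ modulo periods is $(1+\Pi)/2$, so $\theta(\half)\neq0$. \qed

\subsection{Examples}

We take $\bS=\bC^*\times\bC$ and write $X=e^x$.

\emph{Spin Hurwitz numbers.} For the curve \eqref{eq-lambert} with $\lambda=X$, the theorem of \cite{as} identifies $\Psi$ and $\cU$ with the objects studied in \cite{jwy}. The plane curve $y=Xe^{y^r}$ is smooth. Theorems \ref{thm-KS} and \ref{thm-QC} thus recover the existence of the pair and of the quantum curve, for which \cite{jwy} gives closed formulas.

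\emph{A curve with no polynomial quantization.} Let $X=z+z^{-1}$ and $y=z^3-z^{-3}$. This is a spectral curve of type $B$ with $R=\{\pm1\}$, and it has a semi-classical Kac--Schwarz pair. Its plane curve
\[
y^2=(X^2-4)(X^2-1)^2
\]
has nodes at $(\pm1,0)$. So no quantization of this equation that is holomorphic on $\bS$ annihilates $\Psi$. One exists once poles along $X^2=1$ are allowed.

\emph{Curves of every genus.} Let $\Sigma$ be the hyperelliptic curve $X^2=f(t)$, where $f$ is a nonconstant polynomial with simple roots. Put $\sigma(t,X)=(t,-X)$ and $y=tX$. At a zero of $dx$ we have $dy=X\,dt\neq0$, so this is a spectral curve of type $B$. The plane curve $X^2=f(y/X)$ is smooth in $\bS$. If the slits $\ell_1,\dots,\ell_d$ are short, then $\operatorname{Im}\Pi$ is large and $\theta(\half,\dots,\half)$ is close to $1$. Corollary \ref{cor-QC} and Theorem \ref{thm-QC} then give a quantum spectral curve with all $A_k\in\bC[X^{\pm1},y]$.

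\end{document}
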